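\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\proof}{\noindent\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}\par\medskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}_{\mathcal{Q}}}
\newcommand{\QD}{\mathcal{Q}_{\mathcal{D}}}
\newcommand{\QP}{\mathcal{Q}_{\mathcal{P}}}
\newcommand{\QE}{\mathcal{Q}_{\mathcal{E}}}
\newcommand{\QF}{\mathcal{Q}_{\mathcal{F}}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\Hex}{\mathcal{H}}
\newcommand{\Oct}{\mathcal{O}ct}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Epimorphisms of spherical Moufang buildings via Iwahori subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
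\maketitle

\begin{abstract}
We give a short proof of Struyve's classification of the epimorphisms of
irreducible spherical Moufang buildings (of rank $\geq 2$) defined over a field.
The epimorphism attached to a valuation is constructed in one step, without
$\R$-buildings. For the exceptional quadrangles one half of the classification
is false as stated; we give a counterexample and prove a corrected version.
\end{abstract}

\section{Introduction}

Reduction modulo the maximal ideal of a valuation ring maps a projective space
onto a projective space over the residue field. In~\cite{Str} Struyve extended
this picture to all irreducible spherical Moufang buildings of rank at least two
defined over a field. Their epimorphisms should correspond to valuations of the
field, together with one constant for each node of the diagram, subject to
compatibility conditions.

The hard part is to construct an epimorphism from such data. In~\cite{Str} the
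existence of $\R$-buildings settles valuations of rank one. Case-by-case
descriptions of their residues lead to finite rank, with a separate argument for
the exceptional quadrangles. Two limit arguments then remove the restrictions on
the rank and on the dimension of the forms involved.

We replace these stages by a single one. The data single out subgroups of the
root groups. These generate a group with a BN-pair, and the building of this
BN-pair is the image. The rank of the valuation plays no role. In the other
direction, one rigidity lemma gives both the Moufang property of the image and
the uniqueness of the epimorphism, and one lemma produces the valuation for all
types. No result of~\cite{Str} is assumed.

One statement of~\cite{Str} cannot be recovered, because it is false: a
quadrangle of type $\mathsf{F}_4$ can have an epimorphism that does not come from
data of the above kind. For the exceptional quadrangles we prove a corrected
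statement instead. Everything else in the three Main Results of~\cite{Str} is
proved in full; see Section~\ref{section:main}. We do not revisit the corollaries
on $\R$-buildings in that paper.

\section{Preliminaries}

\subsection{Buildings and epimorphisms}

Buildings are thick, irreducible, spherical and of rank at least two, and are
viewed as chamber systems of type $(W,S)$; see~\cite{AB,W03}. An
\emph{epimorphism} $\phi:\Delta\to\Delta'$ of buildings of the same type is a
surjection that maps each $s$-panel into an $s$-panel. Two epimorphisms of
$\Delta$ are \emph{equivalent} if they differ by an isomorphism of their images.
Chambers are \emph{$\phi$-opposite} if their images are opposite. An apartment
\emph{collapses} unless it is mapped bijectively onto an apartment.

Automorphisms preserve types and act on the right, with $g^h=h^{-1}gh$ and
$[g,h]=g^{-1}g^h$. An automorphism $g$ \emph{descends} to an automorphism $\bar g$
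of $\Delta'$ if $\phi(x^g)=\phi(x)^{\bar g}$ for all $x$.

Recall that any two chambers have a common opposite. If $P$ and $Q$ are opposite
panels, the projection of $x\in P$ to $Q$ is the only chamber of $Q$ not opposite
$x$, and the two projections are inverse bijections.

\subsection{Root groups}

Let $\Delta$ be Moufang. Fix an apartment $\Sigma$ and a chamber $C$ in it. Write
$-D$ for the chamber of $\Sigma$ opposite $D$. The roots of $\Sigma$ containing
$C$ are \emph{positive}, and $\alpha_s$ ($s\in S$) are the simple roots. The root
group $U_\alpha$ consists of the automorphisms that fix every chamber of every
panel with two chambers in $\alpha$. Put $U_s=U_{\alpha_s}$. Let $N$ be the
stabilizer of $\Sigma$ and $H$ its pointwise stabilizer. The following facts are
in \cite[Ch.~5--6]{TW} and \cite[Ch.~11]{W03}.

\begin{itemize}
\item If a panel $\cP$ contains chambers $c_+\in\alpha$ and $c_-\in-\alpha$, then
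$U_\alpha$ acts regularly on $\cP\setminus\{c_+\}$. We use the notation
$\cP,c_\pm$ whenever a root $\alpha$ is given.
\item If $\beta\neq\pm\alpha$, $x\in U_\alpha$ and $y\in U_\beta$, then $[x,y]$ is
uniquely a product of elements of the $U_\gamma$, where $\gamma$ runs in order
through the roots strictly between $\alpha$ and $\beta$. We call these elements
the \emph{factors} of $[x,y]$.
\item For $u\in U_\alpha^*$ there are unique $\kappa(u),\lambda(u)\in
U_{-\alpha}^*$ such that $\mu(u)=\kappa(u)u\lambda(u)$ reflects $\Sigma$ in the
wall of $\alpha$. One has $\mu(\kappa(u))=\mu(\lambda(u))=\mu(u)$,
$\mu(u^{-1})=\mu(u)^{-1}$, $\kappa(u^{-1})=\lambda(u)^{-1}$, and
\begin{equation}\label{eq:panel}
c_-^{u}=c_+^{\lambda(u)^{-1}},\qquad c_-^{u^{-1}}=c_+^{\kappa(u)}.
\end{equation}
\end{itemize}

A \emph{standard polygon} is a rank two residue containing $C$ that is an $n$-gon
with $n\geq3$. Its root groups are numbered cyclically modulo $2n$, so that
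$U_1,\dots,U_n$ are positive and $U_1,U_n$ are simple. For $u\in U_i^*$ one has
$U_j^{\mu(u)}=U_{2i+n-j}$. If $u_1\in U_1^*$, $u_n\in U_n^*$ and
$[u_1,u_n^{-1}]=u_2\cdots u_{n-1}$, then by \cite[6.4]{TW}
\begin{equation}\label{eq:wide}
u_2=u_n^{\mu(u_1)},\qquad u_{n-1}=u_1^{\mu(u_n)^{-1}},\qquad
[u_2,\lambda(u_1)^{-1}]=u_3\cdots u_n .
\end{equation}
The same holds after shifting or reversing the numbering. The elements $\mu(u_1)$
and $\mu(u_n)$ satisfy the braid relation of length $n$ \cite[6.9]{TW}.

\subsection{Buildings defined over a field}\label{section:field}

We parametrize the root groups as in \cite[16.1--16.9]{TW}, and often identify
elements with their parameters. The table lists the polygons that occur for
buildings over a field $K$. It gives \emph{norms} $\eta_1,\eta_n$ with values in
$K$, and, up to sign, the factors $u_2,u_{n-1}$ of $[u_1,u_n^{-1}]$. The last
column is used in Section~\ref{section:norms}.

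{\footnotesize
\[
\begin{array}{l|ll|ll|ll|l}
 & u_1 & u_n & \eta_1 & \eta_n & u_2 & u_{n-1} & c_1,c_n\\ \hline
\Tri(A) & t\in A & v\in A & N(t) & N(v) & tv & tv & 1,1\\
\QQ & t\in K & v\in L & t & q(v) & tv & tq(v) & 2,1\\
\QD & t\in K_0 & v\in L_0 & t & v & t^2v & tv & 2,1\\
\QP & (a,t)\in T & v\in K & t & v & tv & (av,v^\sigma tv) & 1,2\\
\QE & (a,t) & v\in L & q(\pi(a)+t) & q(v) & & & 1,2\\
\QF & a\in\hat L & v\in L & \hat q(a) & q(v) & & & 1,2\\
\Hex & a\in J & t\in K & N(a) & t & tN(a) & ta & 1,3\\
\Oct & t\in K & (u,v) & t & R(u,v) & (t^{\sigma+1}u,tv) & tR(u,v) & 2+\sigma,1
\end{array}
\]}

For triangles, either $A=K$ and $N$ is the identity, or $A$ is a composition
division algebra over $K$ with norm $N$. In type $\QD$ the characteristic is two,
and $K_0,L_0$ are $K^2$-subspaces of $K$. In type $\QP$ the group $T$ has product
$(a,t)(b,s)=(a+b,t+s+f(b,a))$ and inverse $(a,t)^{-1}=(-a,-t^\sigma)$. For
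octagons, $\sigma$ is a Tits endomorphism and $R(u,v)=v^{\sigma+2}+uv+u^\sigma$.
Each $U_i$ ($1\le i\le n$) carries a norm $\eta_i$, given by the formula for
$\eta_1$ if $i$ is odd and for $\eta_n$ if $i$ is even.

The types $\QE$ and $\QF$ are called \emph{exceptional}. In these quadrangles
$[U_1,U_3]\neq1\neq[U_2,U_4]$. We also need the following facts from
\cite[16.6, 16.7, 32.7]{TW}, where $f$ is the bilinear form of $q$.
\begin{itemize}
\item[(E1)] There are subgroups $Z_i=\{z_i(t)\mid t\in K\}$ of $U_i$ ($i=1,3$)
such that $Z_1,U_2,Z_3,U_4$ satisfy the relations of $\QQ(K,L,q)$. In particular
$[U_2,U_4]\leq Z_3$, and for non-trivial $v,e\in U_4$
\[
\kappa(v)^{\mu(e)}=\pm\,(q(e)v-f(v,e)e)/q(v).
\]
\item[(E2)] The factor $u_2$ is $K$-linear in $u_4$. The group $K^*$ acts on $U_1$
and $U_3$ by automorphisms $\rho(c)$, with $\rho(c)z_i(t)=z_i(c^2t)$. Replacing
$u_4$ by $cu_4$ replaces $u_3$ by $\rho(c)u_3$. Replacing $u_1$ by $\rho(c)u_1$
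replaces $u_2$ by $c^2u_2$. (In type $\QE$, $\rho(c)(a,t)=(ca,c^2t)$. In type
$\QF$, $\rho(c)$ is multiplication by $c^2$.)
\end{itemize}

As in \cite[\S2.3.3]{Str}, the buildings \emph{defined over $K$} are $\Tri(K)$,
the other polygons of the table with $n>3$, and the buildings of higher rank whose
standard root group labeling \cite[12.13--12.19]{W03} is of one of two kinds.
\begin{itemize}
\item All standard polygons are $\Tri(K)$, except possibly one of type $\QQ$ or
$\QP$ (types $\mathsf{A}_l,\mathsf{D}_l,\mathsf{E}_l,\mathsf{B}_l,\mathsf{BC}_l$).
\item One standard polygon is $\QQ(K,A,N)$ for a composition algebra $A$.
Triangles $\Tri(A)$ are attached on the side of $A$, and possibly a triangle
$\Tri(K)$ on the side of $K$ (types $\mathsf{C}_l,\mathsf{F}_4$).
\end{itemize}
In every case each $U_s$ carries a single norm $\eta_s$.

\subsection{Epimorphism data}

\emph{Epimorphism data} $(\nu,k)$ consist of a surjective, possibly trivial
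valuation $\nu:K\to\Lambda\cup\{\infty\}$ and elements $k_s\in\omega_s(U_s^*)$ for
$s\in S$. Here and below $\omega_i=\nu\circ\eta_i$. The data are
\emph{compatible} if every standard polygon satisfies the condition for its type.
(There is none for $\Tri$ and $\QD$.)
\begin{itemize}
\item[$\QQ$:] If $\nu(q(u)),\nu(q(v))\geq k_4$, then $\nu(f(u,v))\geq k_4$.
\item[$\QP$:] $\nu(t^\sigma)=\nu(t)$ for all $t\in K$. If $(a,t),(b,s)\in T$ and
$\nu(t),\nu(s)\geq k_1$, then $\nu(f(a,b))\geq k_1$.
\item[$\QE,\QF$:] The sets $\{\omega_1\geq k_1\}$ and $\{\omega_4\geq k_4\}$ are
subgroups of $U_1$ and $U_4$.
\item[$\Hex$:] If $\nu(N(a))\geq k_1$ and $\nu(N(b))\geq-k_1$, then
$\nu(T(a,b))\geq0$, where $T$ is the trace form of $J$.
\item[$\Oct$:] If $\nu(t)=0$, then $\nu(t^\sigma)=0$.
\end{itemize}
We call the two conditions involving $\sigma$ the \emph{$\sigma$-conditions}.

An epimorphism \emph{belongs to} $(\nu,k)$ if $\Sigma$ does not collapse and, for
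all $s\in S$ and $u\in U_s$, the element $u$ descends exactly when
$\omega_s(u)\geq k_s$, and descends to the identity exactly when
$\omega_s(u)>k_s$.

\begin{rem}\rm
These are the data and conditions of \cite[\S2.4, \S7.4]{Str}, with two changes.
In type $\QD$ one norm is squared there, which only rescales a constant. For the
exceptional types ten conditions are imposed there, and we keep two. The other
eight say that the sets $\{\omega_i>k_i\}$ are subgroups and that instances of
(S4) below hold, so our proof shows that they follow.
\end{rem}

\subsection{Known results}

Epimorphisms of Moufang planes were described by Andr\'e~\cite{And} and by
Faulkner and Ferrar~\cite{FF}. Schwer and Struyve~\cite{SS} treat
pseudo-quadratic polar spaces over skew fields by a direct construction.

Several ingredients below are due to Struyve~\cite{Str}: the lifting of panels,
the descent criterion, the subgroups $V_\alpha,W_\alpha$ with their basic
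properties, the norms, and the statements of Corollary~\ref{cor:factor} and
Lemma~\ref{lemma:test}. Lemma~\ref{lemma:rigid} is modelled on Tits' rigidity
theorem \cite[4.1.1]{Tits}. The construction in Section~\ref{section:construct}
adapts the Iwahori decomposition of Bruhat and Tits \cite[6.4.9]{BT}; for
quasi-split groups over $\Lambda$-valued fields their theory is developed
in~\cite{HIL}. The computation with $\mu$-maps in Section~\ref{section:norms} is
close to \cite[Ch.~15]{W09}. The formula for $\nu\circ R$ is known for real
valuations~\cite{HKW}.

\section{Statement of the main results}\label{section:main}

\begin{Theorem}
Every epimorphic image of a Moufang building is Moufang.
\end{Theorem}

By Lemma~\ref{lemma:basic}, every epimorphism has apartments that do not collapse.
The next two results therefore classify the epimorphisms in all non-exceptional
cases.

\begin{Theorem}
Let $\Delta$ be defined over a field, and not an exceptional quadrangle. Every
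epimorphism of $\Delta$ that does not collapse $\Sigma$ belongs to compatible
epimorphism data.
\end{Theorem}

\begin{Theorem}
Let $\Delta$ be any building defined over a field. For all compatible epimorphism
data there is an epimorphism of $\Delta$ belonging to them, and it is unique up to
equivalence.
\end{Theorem}

In~\cite{Str} the second Main Result is also asserted for the exceptional
quadrangles. There it has to be replaced by the following.

\begin{Theorem}
Let $\phi$ be an epimorphism of an exceptional quadrangle that does not collapse
$\Sigma$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $\phi$ belongs to compatible epimorphism data.
\item[(b)] $\phi=\phi''\circ\phi'$, where $\phi'$ belongs to compatible
epimorphism data and maps onto a non-exceptional Moufang quadrangle, and $\phi''$
is an epimorphism of that quadrangle.
\end{itemize}
If the valuation of $K$ determined by $\phi$ (Lemma~\ref{lemma:valuation}) has
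rank at most one, then (a) holds. There is a quadrangle of type $\QF$ with an
epimorphism for which (a) fails, for every choice of apartment and labeling.
\end{Theorem}

The possibilities for $\phi''$ are given by the second Main Result and~\cite{SS}.
We do not decide whether (a) can also fail in type $\QE$.

\section{Proof of the first Main Result}

Let $\phi:\Delta\to\Delta'$ be an epimorphism, and $w_0$ the longest element of
$W$.

\begin{lemma}\label{lemma:basic}
\begin{itemize}
\item[(i)] Two chambers are $\phi$-opposite if and only if they are joined by a
gallery of reduced type $w_0$ in which consecutive chambers have distinct images.
They are then opposite, and the apartment containing them does not collapse.
\item[(ii)] Let $P$ and $Q$ be opposite panels through two $\phi$-opposite
chambers. Then $\phi$ commutes with the projection from $P$ to $Q$.
\item[(iii)] $\phi$ maps each panel onto a panel.
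\end{itemize}
\end{lemma}
\proof
(i) The map $\phi$ does not increase distances. So $\phi$-opposite chambers are
opposite, and each minimal gallery between them maps to a minimal gallery of the
same type. These galleries cover the apartment. Conversely, a gallery as in the
statement maps to a gallery of reduced type $w_0$.

(ii) The projection of $x$ is not opposite $x$, so its image is not opposite
$\phi(x)$.

(iii) Let $c\in P$, and let $\phi(d)$ lie in the panel containing $\phi(P)$.
Choose $e$ that is $\phi$-opposite to $c$ and $d$, and let $Q$ be the panel of $e$
opposite $P$. Project $d$ to $Q$, and the result to $P$. By (ii) we obtain a
chamber of $P$ with image $\phi(d)$.
\qed

Two epimorphisms of $\Delta$ \emph{agree at} a chamber $c$ if their fibres cut out
the same partition on each panel containing $c$.

\begin{lemma}\label{lemma:rigid}
If $\phi$ and $\psi$ agree at $c$, and some chamber is both $\phi$-opposite and
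$\psi$-opposite to $c$, then $\phi$ and $\psi$ are equivalent.
\end{lemma}
\proof
Call a chamber \emph{good} if it satisfies the two hypotheses on $c$. Let $c$ be
good and let $e$ be opposite to it in both senses. Then $e$ is good by
Lemma~\ref{lemma:basic}(ii). Let $d$ lie in a panel $P$ containing $c$. Choose
$x\in P$ with $\phi(x)\neq\phi(c),\phi(d)$; then also
$\psi(x)\neq\psi(c),\psi(d)$. Project $x$ to the panel of $e$ opposite $P$. The
resulting chamber is opposite to $c$ and to $d$ in both senses. So it is good, and
hence $d$ is good. By connectedness all chambers are good.

By Lemma~\ref{lemma:basic}(i), $\phi$-opposition and $\psi$-opposition now
coincide. A chamber of a spherical building is determined by its set of opposites,
so $\phi$ and $\psi$ have the same fibres. The induced bijection of the images is
an isomorphism by Lemma~\ref{lemma:basic}(iii).
\qed

\begin{lemma}\label{lemma:descend}
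Suppose that $\Sigma$ does not collapse. An element $u\in U_\alpha$ descends if
and only if $\phi(c_-^u)\neq\phi(c_+)$. In that case $\bar u$ lies in the root
group of $\phi(\alpha)$, and $\bar u=1$ if and only if $\phi(c_-^u)=\phi(c_-)$.
\end{lemma}
\proof
The condition is necessary because $u$ fixes $c_+$. Suppose it holds. Take a
minimal gallery in $\alpha$ from $-c_-$ to $c_+$ and extend it by $c_-^u$. By
Lemma~\ref{lemma:basic}(i), $\Sigma^u$ does not collapse. So neither $\phi$ nor
$\psi:x\mapsto\phi(x^u)$ collapses $\Sigma$.

Since the diagram has no isolated node, $\alpha$ is conjugate under $W$ to a
positive root that is not simple. Hence $\alpha$ contains a chamber $c$ with no
panel on its wall. As $u$ acts trivially on the panels of $c$, the maps $\phi$ and
$\psi$ agree at $c$. By Lemma~\ref{lemma:rigid} they are equivalent, which means
that $u$ descends. By Lemma~\ref{lemma:basic}(iii), $\bar u$ lies in the root
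group of $\phi(\alpha)$. That group acts freely on
$\phi(\cP)\setminus\{\phi(c_+)\}$, which gives the last assertion.
\qed

Every apartment of $\Delta'$ is the image of an apartment, as one sees by lifting
two opposite chambers. So every root of $\Delta'$ has the form $\phi(\alpha)$
above. By Lemmas~\ref{lemma:basic}(iii) and~\ref{lemma:descend}, the elements
$\bar u$ act transitively on $\phi(\cP)\setminus\{\phi(c_+)\}$. This proves the
first Main Result.

\section{Epimorphisms and root groups}

In this section $\Delta$ is any Moufang building. A \emph{signing} assigns to each
element of each $U_\alpha$ a sign $+$, $0$ or $-$. We require that the identity is
positive and that each $U_\alpha$ contains a \emph{unit}, that is, an element of
sign $0$. Let $W_\alpha$ be the set of positive elements and $V_\alpha$ the set of
non-negative elements of $U_\alpha$. The signing is \emph{admissible} if the
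following hold.
\begin{itemize}
\item[(S1)] $\kappa$ and $\lambda$ reverse signs.
\item[(S2)] For every unit $m$, conjugation by $\mu(m)$ preserves signs.
\item[(S3)] Each $V_\alpha$ is a subgroup.
\item[(S4)] If $x\in V_\alpha$, $y\in V_\beta$ and $\beta\neq\pm\alpha$, then the
factors of $[x,y]$ are non-negative. They are positive if $x$ or $y$ is.
\end{itemize}
By (S2), a signing is determined by its restriction to the simple root groups.

An epimorphism that does not collapse $\Sigma$ defines a signing: $V_\alpha$
consists of the elements that descend, and $W_\alpha$ of those that descend to the
identity.

\begin{thm}\label{thm:signing}
This is a bijection from the equivalence classes of epimorphisms that do not
collapse $\Sigma$ onto the admissible signings.
\end{thm}

\subsection{From epimorphisms to signings}

By Lemma~\ref{lemma:descend}, $u\in U_\alpha$ has sign $+$, $0$ or $-$ according
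as $\phi(c_-^u)$ is $\phi(c_-)$, a third chamber, or $\phi(c_+)$. So units exist,
and (S1) follows from~\eqref{eq:panel}. For a unit $m$ the element $\mu(m)$
descends, which gives (S2). Property (S3) is clear.

In (S4) the commutator descends, and it descends to the identity if $x$ or $y$
does. Choose a panel $\cP$ on the wall of the root of the last factor that is
interior to the roots of the other factors. The commutator acts on $\cP$ as its
last factor does. By Lemma~\ref{lemma:descend} this factor descends, respectively
descends to the identity. Now cancel it and repeat.

Finally let $\alpha$ be simple and $c_+=C$. The fibres of $\phi$ on $\cP$ are the
sets $c_-^{W_\alpha v}$ with $v\in V_\alpha$, and the complement of their union.
So two epimorphisms with the same signing agree at $C$. They are equivalent by
Lemma~\ref{lemma:rigid}.

\subsection{From signings to epimorphisms}\label{section:construct}

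Given a signing, let $N_1$ be the group of sign-preserving elements of $N$, and
put $H_1=N_1\cap H$. If (S2) holds, then $N_1/H_1=W$.

\begin{lemma}\label{lemma:rankone}
Assume (S1)--(S3). Then $W_\alpha$ is a subgroup, the units generate $V_\alpha$,
and $V_\alpha H_1W_{-\alpha}$ is a group.
\end{lemma}
\proof
Put $X=c_-^{V_\alpha}$ and $Y=c_+^{V_{-\alpha}}$. By (S1) and~\eqref{eq:panel},
\[
\cP\setminus Y=c_-^{W_\alpha}\subseteq X,\qquad
\cP\setminus X=c_+^{W_{-\alpha}}\subseteq Y .
\]
Let $m=\kappa(m)^{-1}\mu(m)\lambda(m)^{-1}$ be a unit of $U_\alpha$. The outer
factors stabilize $Y$, and $\mu(m)$ maps $Y$ onto $X$. So $m$ maps
$\cP\setminus Y$ into $Y$, that is, $W_\alpha m\cap W_\alpha=\emptyset$. Moreover
$W_\alpha$ is closed under inversion, since $\kappa(u^{-1})=\lambda(u)^{-1}$.
Hence $W_\alpha$ is a proper subgroup of $V_\alpha$, and its complement generates
$V_\alpha$.

Let $w\in W_{-\alpha}$. Then $m'=w\kappa(m)^{-1}$ is a unit, and
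\[
wm=\kappa(m')^{-1}\mu(m')\lambda(m')^{-1}\mu(m)\lambda(m)^{-1}
\in V_\alpha H_1V_{-\alpha}.
\]
The last component $w'$ of this decomposition satisfies
$c_+^{w'}=c_+^{wm}\notin X$, so $w'\in W_{-\alpha}$. Thus
$V_\alpha H_1W_{-\alpha}$ is stable under right multiplication by units of
$U_\alpha$, by $H_1$ and by $W_{-\alpha}$. So it is a group.
\qed

Now assume (S1)--(S4). Put $I_\alpha=V_\alpha$ for positive $\alpha$ and
$I_\alpha=W_\alpha$ for negative $\alpha$. For a chamber $D$ of $\Sigma$, let
$I_D$ be generated by the $I_\alpha$ with $D\in\alpha$. Let $I$ be generated by
$H_1$ and all the $I_\alpha$.

\begin{lemma}
$I=I_DH_1I_{-D}$ for every chamber $D$ of $\Sigma$.
\end{lemma}
\proof
By (S4), the factors of a commutator of elements of $I_\alpha$ and $I_\beta$ lie
in the groups $I_\gamma$. (If $\alpha$ and $\beta$ are positive, so is $\gamma$.)
Let $D'\in\Sigma$ be adjacent to $D$, and let $\alpha$ contain $D$ but not $D'$.
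Let $J$ be generated by the $I_\beta$ with $D,D'\in\beta$, and $J'$ by the
$I_{-\beta}$ for the same $\beta$. Both groups are normalized by $I_{\pm\alpha}$.
By Lemma~\ref{lemma:rankone},
\[
I_DH_1I_{-D}=J\,I_\alpha H_1I_{-\alpha}\,J'
=J\,I_{-\alpha}H_1I_\alpha\,J'=I_{D'}H_1I_{-D'} .
\]
So this set does not depend on $D$. It is therefore stable under left
multiplication by every generator of $I$.
\qed

\begin{lemma}
$(I,N_1)$ is a BN-pair with Weyl group $W$ in the group $G=\langle I,N_1\rangle$.
Moreover $G$ is transitive on $\Delta$, and the stabilizer of $C$ in $G$ lies in
$I$.
\end{lemma}
\proof
Every element of $I=I_CH_1I_{-C}$ maps $C$ to a chamber opposite $-C$. Hence
$I\cap N_1=H_1$. Let $\alpha=\alpha_s$, and put $n_s=\mu(m)$ for a unit
$m\in U_\alpha$. No unit $m'$ of $U_{-\alpha}$ lies in $I$, for otherwise
$\mu(m')\in I$. So $I^{n_s}\neq I$.

Let $n\in N_1$. Write $I=I_{-C}H_1JV_\alpha$, with $J$ as above for $D=C$. Since
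$n_s$ conjugates $I_{-C}H_1J$ into $I$, we have $n_sIn\subseteq In_sV_\alpha n$.
Let $v\in V_\alpha$. If $v^n\in I$, then $n_svn\in n_snI$. If not, then $v$ is a
unit and $\alpha^n$ is negative. In that case $V_{-\alpha}^n\leq I$, and
\[
n_svn=n_s\kappa(v)^{-1}\mu(v)\lambda(v)^{-1}n\in V_\alpha H_1nI .
\]
Thus $n_sIn\subseteq In_snI\cup InI$, and we have a BN-pair.

The $s$-panel of $C$ is $X\cup Y$, in the notation of Lemma~\ref{lemma:rankone}.
So $\langle V_\alpha,V_{-\alpha}\rangle$ is transitive on it, and $G$ is
transitive on $\Delta$ by connectedness. All $N_1$-conjugates of $I_{-C}$ lie in
$I$, so $G=IN_1I=IN_1I_C$. Suppose $inv$ fixes $C$, where $i\in I$, $n\in N_1$ and
$v\in I_C$. Then $C^{n^{-1}}=C^i$ is opposite $-C$. So $n\in H_1$ and $inv\in I$.
\qed

Let $\Delta'$ be the building of this BN-pair. It is thick, and its chambers are
the cosets $Ig$. By the lemma,
\[
\phi(C^g)=Ig\qquad(g\in G)
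\]
is a well-defined $G$-equivariant surjection $\Delta\to\Delta'$. It maps $s$-panels
into $s$-panels, because $\langle V_\alpha,V_{-\alpha}\rangle\leq I\cup In_sI$ for
$\alpha=\alpha_s$. It does not collapse $\Sigma=C^{N_1}$.

It remains to compare signs on $U_s$, with $c_+=C$. An element $u\in V_\alpha$
descends. Also $\phi(c_-^u)=In_su$ equals $\phi(c_-)=In_s$ exactly when
$n_sun_s^{-1}\in I$, that is, when $u\in W_\alpha$. If $u\notin V_\alpha$, then
$c_-^u\in C^{W_{-\alpha}}$, so $\phi(c_-^u)=\phi(C)$ and $u$ does not descend. So
$\phi$ has the given signing. This proves Theorem~\ref{thm:signing}.

\subsection{Two consequences}

\begin{cor}\label{cor:factor}
Let $\phi$ and $\phi'$ be epimorphisms that do not collapse $\Sigma$. If
$W'_s\leq W_s$ and $V_s\leq V'_s$ for all $s\in S$, then $\phi$ factors through
$\phi'$.
\end{cor}
\proof
By (S2) the inclusions hold for all roots. The root groups of the image of $\phi'$
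are the $V'_\alpha/W'_\alpha$, and passing to these quotients commutes with
$\kappa,\lambda,\mu$ and with taking factors. So the subgroups
$V_\alpha/W'_\alpha$ and $W_\alpha/W'_\alpha$ define an admissible signing of that
image, and hence an epimorphism $\phi''$. Then $\phi''\circ\phi'$ has the same
signing as $\phi$.
\qed

\begin{lemma}\label{lemma:test}
Consider an admissible signing and a standard polygon, numbered in either
direction. Let $u\in U_1^*$. Then $V_n^{\mu(u)}\leq W_2$, $V_n^{\mu(u)}=V_2$ or
$W_n^{\mu(u)}\geq V_2$, according as the sign of $u$ is $+$, $0$ or $-$. In
particular, if $e\in U_n$ is a unit, then $e^{\mu(u)}$ has the same sign as $u$.
\end{lemma}
\proof
The first case follows from (S4) and~\eqref{eq:wide}, and the second from (S2). In
the third case $w=\kappa(u)^{-1}\in U_{n+1}$ is positive and
$\mu(w)=\mu(u)^{-1}$. Apply the first case to $w$ and the pair $U_{n+1},U_2$.
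\qed

\section{Norms and signs}\label{section:norms}

From now on $\Delta$ is defined over $K$. In this section $(\nu,k)$ are
epimorphism data satisfying the $\sigma$-conditions.

For an octagon, $\nu(t)\mapsto\nu(t^\sigma)$ is then a well-defined endomorphism
$\sigma$ of $\Lambda$ with $\sigma^2=2$. It is injective. It preserves the order,
since $\nu(t)>0$ gives $\nu(1+t)=0$, hence $\nu(1+t^\sigma)=0$ and
$\nu(t^\sigma)\geq0$. So the maps $c_1,c_n$ in the table are always strictly
increasing endomorphisms of $\Lambda$.

We say that $g\in N$ \emph{shifts} $\omega_i$ to $\omega_j$ by $d$ if $U_i^g=U_j$
and $\omega_j(x^g)=\omega_i(x)+d$ for all $x\in U_i^*$. Each standard polygon has
the following properties.
\begin{itemize}
\item[(N1)] $\omega_i(u^{-1})=\omega_i(u)$.
\item[(N2)] In~\eqref{eq:wide},
$\omega_2(u_2)=c_1\omega_1(u_1)+\omega_n(u_n)$ and
$\omega_{n-1}(u_{n-1})=\omega_1(u_1)+c_n\omega_n(u_n)$.
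\item[(N3)] There are $e_1\in U_1^*$ and $e_n\in U_n^*$ such that $\mu(e_1)$ shifts
$\omega_i$ to $\omega_{n+2-i}$ for $2\leq i\leq n$, and $\mu(e_n)$ shifts
$\omega_i$ to $\omega_{n-i}$ for $1\leq i<n$.
\end{itemize}
Property (N1) follows from the group laws and (N2) from the table; for the
exceptional types see \cite[Ch.~13]{TW} and \cite[21.10, 22.4]{W09}. Property (N3)
is read off from \cite[Ch.~32]{TW}. One takes the parameter $1$ or $(0,1)$, or any
non-zero vector of $L$.

\begin{prop}\label{prop:levels}
Give $u\in U_s$ the sign of $\omega_s(u)-k_s$. This extends uniquely to a signing
satisfying (S1) and (S2). In a standard polygon the sign on $U_i$
($1\leq i\leq n$) is that of $\omega_i-k_i$. Here $k_i=\omega_i(u_i)$, where
$u_1,u_n$ are units and $[u_1,u_n^{-1}]=u_2\cdots u_{n-1}$.
\end{prop}
\proof
By \eqref{eq:wide}, (N1) and (N2), both $\mu(u)$ and $\mu(u)^{-1}$ shift
$\omega_n$ to $\omega_2$ by $c_1\omega_1(u)$, for $u\in U_1^*$. In particular
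$\mu(u)$ determines $\omega_1(u)$. The two ends of a polygon behave symmetrically
here.

\emph{Step 1.} Let $u,u'\in U_1^*$, $h=\mu(u)\mu(u')^{-1}$ and
$d=\omega_1(u)-\omega_1(u')$. Then $h$ shifts $\omega_n$ by $c_1d$ and $\omega_2$
by $-c_1d$. From $\mu(x^h)=h^{-1}\mu(x)h$ we get
\begin{equation}\label{eq:shift}
\omega_1(x^h)=\omega_1(x)-2d\qquad(x\in U_1^*).
\end{equation}
Also $h$ centralizes the simple root groups at nodes not joined to that of $U_1$.
Let $H^*$ be the group of elements of $H$ that shift every $\omega_s$, and $H^0$
the subgroup for which all shifts vanish. We have shown that $h\in H^*$, and that
$h\in H^0$ if $d=0$.

\emph{Step 2.} Choose units $m_s\in U_s$ and put $n_s=\mu(m_s)$. By Step~1,
$n_s^2\in H^0$. The identity $h^{n_s}=h\,\mu(m_s^h)^{-1}n_s$ shows that $n_s$
normalizes $H^*$ and $H^0$.

Let $s,t$ be the two ends of a standard polygon, and let $g=n_tn_sn_t\cdots$ have
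fewer than $n$ factors. Modulo $H^*$, this is the same word in $\mu(e_1)$ and
$\mu(e_n)$. By (N3) it shifts $\omega_s$ to some $\omega_i$, and every
$i\in\{1,\dots,n\}$ arises in this way. If $g$ has $n-1$ factors, then
$U_s^g=U_{s'}$ with $s'\in\{s,t\}$. The braid relation gives
$\mu(m_s^g)=n_{s'}$, so $\omega_{s'}(m_s^g)=k_{s'}$. Hence $g$ carries
$\omega_s-k_s$ to $\omega_{s'}-k_{s'}$. If $s$ and $t$ are not joined, the same is
trivially true for $g=n_t$ and $s'=s$.

\emph{Step 3.} Put $N^0=\langle H^0,n_s\mid s\in S\rangle$. The Coxeter relations
hold in $N^0/H^0$, so $N^0/H^0=W$. An element of $W$ taking one simple root to
another is a product of elements like the last two kinds of $g$, each taking a
simple root to a simple root \cite[Prop.~5.5]{Deo}. Therefore
\[
\ell(x^n)=\omega_s(x)-k_s\qquad(x\in U_s^*,\ n\in N^0)
\]
is a well-defined $N^0$-invariant function on all the sets $U_\alpha^*$. We take
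the sign of $\ell$. Then (S2) holds, since $\mu(m)\in N^0$ for every unit $m$.

For (S1), let $u\in U_s^*$, say $U_s=U_1$, and put $x=\kappa(u)^{n_s}$. Then
$\mu(x)=n_s^{-1}\mu(u)n_s$ shifts $\omega_n$ to $\omega_2$ by
$c_1(2k_s-\omega_s(u))$. So $\ell(\kappa(u))=\ell(x)=-\ell(u)$, and likewise for
$\lambda$. Uniqueness follows from (S2).

By Step~2, $\ell-\omega_i$ is constant on $U_i^*$. If $u_1$ and $u_n$ are units,
then so are $u_2$ and $\lambda(u_1)$, by~\eqref{eq:wide}. Repeating this with the
last identity of~\eqref{eq:wide} shows that all the $u_i$ are units. This
determines the constants.
\qed

For hexagons we need the non-trivial commutator relations \cite[16.8]{TW}:
\begin{equation}\label{eq:hex}
\begin{aligned}
{}[x_1(a),x_3(b)]&=x_2(T(a,b)),\qquad [x_3(a),x_5(b)]=x_4(T(a,b)),\\
[x_1(a),x_5(b)]&=x_2(-T(a^\#,b))\,x_3(a\times b)\,x_4(T(a,b^\#)),\\
[x_2(t),x_6(t')]&=x_4(tt'),\\
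[x_1(a),x_6(t)]&=x_2(-tN(a))\,x_3(ta^\#)\,x_4(t^2N(a))\,x_5(-ta).
\end{aligned}
\end{equation}
Put $k=k_1$ and $l=k_6$. As $N(a^\#)=N(a)^2$, the last relation gives
\begin{equation}\label{eq:hexk}
(k_1,\dots,k_6)=(k,\ k+l,\ 2k+3l,\ k+2l,\ k+3l,\ l).
\end{equation}

\section{Proof of the second Main Result}

Let $\phi$ be an epimorphism that does not collapse $\Sigma$, with its admissible
signing.

\begin{lemma}\label{lemma:valuation}
Consider a standard polygon, numbered in either direction, in which $U_1$ is a
vector space over a field $F$. Suppose there is a homomorphism
$\rho:F^*\to\mathrm{Aut}(U_2)$ with $y^{\mu(cu)}=\rho(c)(y^{\mu(u)})$ for all
$c\in F^*$, $u\in U_1^*$ and $y\in U_n$. Then $F$ has a valuation $\nu$ such that
$ce$ has the sign of $\nu(c)$, for all $c\in F$ and all units $e\in U_1$.
\end{lemma}
\proof
We have $V_n^{\mu(ce)}=\rho(c)V_2$. By Lemma~\ref{lemma:test}, $\rho(c)V_2$ is
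smaller than, equal to or larger than $V_2$ according as $ce$ has sign $+$, $0$ or
$-$. Hence
\[
\cO=\{c\mid ce\in V_1\}=\{0\}\cup\{c\in F^*\mid\rho(c)V_2\leq V_2\}.
\]
The first description shows that $\cO$ is an additive group. The second shows that
it is independent of $e$, is closed under multiplication, and contains $c$ or
$c^{-1}$. So $\cO$ is a valuation ring, and $ce$ is a unit exactly when
$c\in\cO^\times$.
\qed

By the table and (E2), the lemma applies with $F=K$ to the group $U_1$ in types
$\Tri(K)$, $\QQ$, $\Oct$, and to $U_n$ in types $\QP$, $\QE$, $\QF$, $\Hex$. In
type $\QD$ it applies to $U_4$ with $F=K^2$, and the valuation extends uniquely to
$K$. We apply it to the standard polygon with $n>3$ if there is one, and to any
standard polygon otherwise. This gives a valuation $\nu$ of $K$ and a starting
node. From here on $\Delta$ is not exceptional.

\subsection{The other nodes}

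Let $s,t$ be joined nodes, and let $e\in U_s$ and $m\in U_t$ be units. For
$u\in U_t^*$ put $h=\mu(u)\mu(m)^{-1}$ if $U_t=U_1$, and $h=\mu(u)^{-1}\mu(m)$ if
$U_t=U_n$. By Lemma~\ref{lemma:test} and (S2), $u$ has the same sign as $e^h$. Put
$r=\eta_t(u)/\eta_t(m)$.

Suppose $s$ is the starting node. The table gives $e^h=re$, except in type $\QD$,
where $e^h=r^2e$. So $u$ has the sign of $\nu(r)=\omega_t(u)-\omega_t(m)$. At the
starting node itself the corresponding statement is Lemma~\ref{lemma:valuation},
except in type $\QD$.

All remaining nodes are reached along triangles, or by returning from $U_1$ to
$U_4$ in type $\QD$. In these steps $\eta_s(e^h)=r\,\eta_s(e)$, and the signs on
$U_s$ are already known. So again $u$ has the sign of $\omega_t(u)-\omega_t(m)$.
Hence $\phi$ belongs to $(\nu,k)$, where $k_t$ is the value of $\omega_t$ on the
units of $U_t$.

\subsection{Compatibility conditions}

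In types $\QP$ and $\Oct$, use the same comparison with $t$ the starting node and
$u=cm$. Then $\eta_s(e^h)/\eta_s(e)$ equals $cc^\sigma$, respectively
$c^{2+\sigma}$. So this element has valuation zero exactly when $c$ has. For
octagons this is the required condition. In type $\QP$, take $c=d/d^\sigma$. Then
$cc^\sigma=1$, so $\nu(d)=\nu(d^\sigma)$.

The conditions on $f$ in types $\QQ$ and $\QP$ hold because $V_4$, respectively
$V_1$, is a group. Indeed $f(u,v)=q(u+v)-q(u)-q(v)$ in the first case, and
$(b,s)(a,t)=(a+b,s+t+f(a,b))$ in the second.

For hexagons, the signing of $\phi$ is that of Proposition~\ref{prop:levels}, by
uniqueness. Let $\nu(N(a))\geq k$ and $\nu(N(b))\geq-k$, and choose $c\in K$ with
$\nu(c)=k+l$. Then $x_1(a)\in V_1$ and $x_3(cb)\in V_3$ by~\eqref{eq:hexk}. So
(S4) gives $\nu(cT(a,b))\geq k+l$, that is, $\nu(T(a,b))\geq0$. This completes the
proof.

\section{Proof of the third Main Result}

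Let $(\nu,k)$ be compatible. By Theorem~\ref{thm:signing}, it suffices to show that
the signing of Proposition~\ref{prop:levels} satisfies (S3) and (S4). By (S2), we
need (S3) only for the simple roots and (S4) only in the standard polygons. By
(N2), the factors $u_2$ and $u_{n-1}$ of $[u_1,u_n^{-1}]$ satisfy
\begin{equation}\label{eq:ell}
\ell(u_2)=c_1\ell(u_1)+\ell(u_n),\qquad
\ell(u_{n-1})=\ell(u_1)+c_n\ell(u_n).
\end{equation}

\subsection{Triangles and quadrangles}

If $U_s$ is an additive subgroup of $K$ and $\eta_s$ is the identity, (S3) is
clear. For $U_4$ in type $\QQ$ and $U_1$ in type $\QP$, it follows from the
compatibility conditions and the two identities used in the previous section. For
the exceptional types it is the compatibility condition. At the other nodes
parametrized by a composition algebra $A$, the set $V_s$ is a left multiple of the
subgroup $V_4$ of $\QQ(K,A,N)$, because $N$ is multiplicative. So (S3) holds.

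Equation~\eqref{eq:ell} gives (S4) for triangles, and for the pair $U_1,U_4$ in a
quadrangle. The remaining pairs in a quadrangle can be treated for all five types
at once.

\begin{lemma}
In a quadrangle, (S4) holds for root groups two steps apart.
\end{lemma}
\proof
The argument is unchanged if the numbering is reversed. So by (S2) it suffices to
treat root groups of even index. Let $d\in U_1$ be a unit. For $a\in U_4$ write
$d^a=d\,a_2a_3$ with $a_i\in U_i$. By \eqref{eq:wide} and~\eqref{eq:ell}, the map
$a\mapsto a_2$ is a bijection onto $U_2$, and $a,a_2,a_3$ have the same sign. Since
$U_3$ commutes with $U_2$ and $U_4$, expanding $d^{ab}=(da_2a_3)^b$ gives
\begin{equation}\label{eq:expand}
(ab)_3=b_3\,[a_2,b]\,a_3\qquad(a,b\in U_4).
\end{equation}
Taking $a,b\in V_4$ shows that $[V_2,V_4]\leq V_3$. By (S2) also
$[V_2,V_0]\leq V_1$.

By (S2) it remains to show that $[x,w]\in W_1$ for $x\in V_2$ and $w\in W_0^*$.
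Suppose instead that $[x,w]$ is a unit, and use it as $d$. Put $b=\lambda(w)$, a
negative element of $U_4$. On the one hand,
\[
x^{wb}=x^{\kappa(w)^{-1}\mu(w)}\in(U_2U_3)^{\mu(w)}=U_1U_2 .
\]
On the other hand, $x^{wb}=(xd)^b=x[x,b]\,d\,b_2b_3$. Reducing modulo the normal
subgroup $U_1U_2$ of $U_1U_2U_3$ gives $[x,b]b_3=1$. Choose $a\in V_4$ with
$a_2=x$. Then $(ab)_3=a_3$ by~\eqref{eq:expand}. So $ab\in V_4$, and hence
$b\in V_4$, a contradiction.
\qed

\subsection{Hexagons}

Put $J_j=\{a\in J\mid\nu(N(a))\geq j\}$, so that $V_1=J_k$. We use the standard
identities $a^{\#\#}=N(a)a$ and
\begin{align*}
N(a+b)&=N(a)+T(a^\#,b)+T(a,b^\#)+N(b),\\
N(a\times b)&=T(a^\#,b)\,T(a,b^\#)-N(a)N(b)
\end{align*}
(see \cite[Ch.~15]{TW} and \cite[\S33]{GPR}). If $a\in J_k$ and $\nu(c)=k$, then
$a^\#/c\in J_{-k}$. So compatibility and the two displayed identities give
\begin{equation}\label{eq:hexV}
\nu(T(a^\#,b))\geq k,\qquad a+b\in J_k,\qquad a\times b\in J_{2k}
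\qquad(a,b\in J_k).
\end{equation}
In particular (S3) holds, and Lemma~\ref{lemma:rankone} applies.

\begin{lemma}\label{lemma:hex}
Let $a\in W_1$, $b\in J_k$ and $b'\in J_{-k}$. Then $\nu(T(a,b'))>0$. Moreover
$T(a^\#,b)$ and $T(a,b^\#)$ have valuation $>k$, and $\nu(N(a\times b))>2k$.
\end{lemma}
\proof
We may assume $a\neq0$. For a unit $e\in J_k$ put
\[
p(t)=N(te-a)/N(e)=t^3-p_1t^2+p_2t-p_3 .
\]
Here $p_1=T(a,e^\#)/N(e)$ and $p_2=T(a^\#,e)/N(e)$ have valuation $\geq0$, and
$\delta=\nu(p_3)=\nu(N(a))-k$ is positive.

Suppose $\nu(p_2)=0$, and take $t=p_3/p_2$. Then $te-a$ and $te$ both lie in
$J_{k+2\delta}$. This set is a group, being the image of $J_k$ under
$\mu(e)\mu(a)^{-1}$ by~\eqref{eq:shift}. So $a\in J_{k+2\delta}$, which is absurd.
Hence $\nu(p_2)>0$. Now $p(p_1)=p_1p_2-p_3$ has positive valuation. So $p_1e-a$
lies in the group $W_1$, hence so does $p_1e$, and $\nu(p_1)>0$.

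Since the units $e$ generate $J_k$, we get $\nu(T(a^\#,b))>k$. The set $J_{-k}$ is
a scalar multiple of $V_3$, so it is generated by its elements of norm valuation
$-k$. These are the elements $e^\#/N(e)$. Hence $\nu(T(a,b'))>0$, and in
particular $\nu(T(a,b^\#))>k$. The last claim follows from the formula for
$N(a\times b)$.
\qed

Now compare \eqref{eq:hex} with~\eqref{eq:hexk}. For the pairs $U_2,U_6$ and
$U_1,U_6$, property (S4) is immediate. For the pairs $U_1,U_3$ and $U_1,U_5$, write
$V_3=cJ_{-k}$ and $V_5=c'J_k$ with $\nu(c)=k+l$ and $\nu(c')=l$. A reflection
interchanges the two groups of each pair, so by (S2) we may assume that a positive
argument, if there is one, lies in $U_1$. Then (S4) follows from compatibility,
\eqref{eq:hexV} and Lemma~\ref{lemma:hex}. The pair $U_3,U_5$ is conjugate to
$U_1,U_3$.

\subsection{Octagons}

We first show that
\begin{equation}\label{eq:R}
\nu(R(u,v))=\min\{\nu(u^\sigma),\nu(v^{\sigma+2})\}.
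\end{equation}
This is clear if $v=0$. As $R(d^{\sigma+1}u,dv)=d^{\sigma+2}R(u,v)$, we may
otherwise assume $v=1$, so that $R=1+u+u^\sigma$. For $\gamma>0$ in $\Lambda$ we
have $\sigma\gamma>\gamma$, since otherwise
$2\gamma=\sigma^2\gamma\leq\sigma\gamma\leq\gamma$. This settles the case
$\nu(u)\neq0$. Let $\nu(u)=0$, and suppose that $1+\bar u+\bar u^\sigma=0$ in the
residue field. Applying $\sigma$ and adding gives $\bar u^2=\bar u$. So $\bar u=1$,
and then $1+\bar u+\bar u^\sigma=1$, a contradiction.

In the group laws and the commutator relations \cite[16.9]{TW}, all parameters are
polynomials over $\mathbb{F}_2$ in the given parameters and their $\sigma$-images.
In a commutator, each monomial involves both arguments. These polynomials are
homogeneous: for $c,d\in K^*$ there is an element of $H$ acting by $t\mapsto ct$ on
$U_1$ and by $(u,v)\mapsto(d^{\sigma+1}u,dv)$ on $U_8$.

Since $\sigma=(2+\sigma)(\sigma-1)$, equation~\eqref{eq:R} gives
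$k_8\in(2+\sigma)\Lambda$. After conjugating by such an element of $H$, we may
therefore assume $k_1=k_8=0$. Then all $k_i$ vanish, as one sees from units with
parameters in $\mathbb{F}_2$. By~\eqref{eq:R}, $V_i$ consists of the elements with
parameters in the valuation ring, and $W_i$ of those with parameters in its maximal
ideal. Both are stable under $\sigma$, so (S3) and (S4) hold. This completes the
proof of the third Main Result.

\section{Quadrangles of exceptional type}

In this section we prove the fourth Main Result.

\subsection{The two alternatives}

Let $\cO$ be the valuation ring that Lemma~\ref{lemma:valuation} attaches to $U_4$.
Then $V_4$ is an $\cO$-module, since it is generated by its units. By
Lemma~\ref{lemma:test} and (E1),
\[
A:=\{t\in K\mid z_1(t)\in V_1\}=\{t\in K\mid tV_4\subseteq V_2\}.
\]
So $A$ is an $\cO$-module, and $\cO'=\{c\in K\mid cA\subseteq A\}$ is a valuation
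ring containing $\cO$. Fix units $m\in U_1$ and $e\in U_4$. Consider the data given
by the valuation of $\cO'$ and the values of the norms of $m$ and $e$. Primes refer
to the signing that Proposition~\ref{prop:levels} attaches to these data.

\begin{lemma}\label{lemma:coarse}
For $i=1,4$ we have $W'_i\subseteq W_i$ and $V_i\subseteq V'_i$. Moreover
\[
V'_4=\bigcup_{c\in\cO'^\times}cV_4,\qquad
V'_1=\bigcup_{c\in\cO'^\times}\rho(c)V_1,
\]
and both sets are subgroups.
\end{lemma}
\proof
For $v\in U_4^*$ the element $\mu(v)^{-1}$ maps $z_1(t)$ to $z_3(tq(v))$. By
Lemma~\ref{lemma:test}, $q(v)A\subseteq q(e)A$ if $v\in V_4$, and
$q(e)A\subseteq q(v)A$ if $v\notin W_4$. This gives the two inclusions for $i=4$.

The groups $cV_4$ form a chain. So their union over $c\in\cO'^\times$ is the
$\cO'$-span of $V_4$, and it lies in $V'_4$. Conversely let
$v\in V'_4\setminus V_4$. By (S1), (S2) and (E1), the vector
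$w=(q(e)v-f(v,e)e)/q(v)$ lies in $V_4$. As $w$, $e$ and $w+e$ lie in
$V_4\subseteq V_4'$, we have $f(w,e)/q(e)\in\cO'$. Hence
\[
v=\frac{q(v)}{q(e)}\Bigl(w-\frac{f(w,e)}{q(e)}\,e\Bigr)
\]
lies in the $\cO'$-span of $V_4$.

For $u\in U_1^*$ put $e_u=e^{\mu(u)\mu(m)^{-1}}$. The elements $u$ and $e_u$ have
the same sign for both signings, by Lemma~\ref{lemma:test} and
by~\eqref{eq:ell}. Also $e_{\rho(c)u}=c^2e_u$ by (E2). So the statements for $i=1$
follow from those for $i=4$, and the groups $\rho(c)V_1$ form a chain as well.
\qed

The primed data are therefore compatible. Let $\phi'$ belong to them. By
Corollary~\ref{cor:factor}, $\phi$ factors through $\phi'$. If $V'_4=V_4$, then
also $V_1'=V_1$, by the last paragraph of the proof. The two signings then coincide
by (S2) and (S1), so (a) holds. We distinguish two cases.

Suppose some $z_1(t)$ is a unit for $\phi'$. By Lemma~\ref{lemma:coarse},
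$c^2t\in A$ for some $c\in\cO'^\times$, so $\cO't\subseteq A$. Then
$V'_2=tV'_4\subseteq V_2$. Applying $\mu(m)^{-1}$ gives $V'_4=V_4$, so (a) holds.

Suppose $Z_1$ contains no unit for $\phi'$. Then neither does $Z_3$, and
$[V'_2,V'_4]\leq V'_3\cap Z_3\leq W'_3$. So the second and fourth root groups of
the image of $\phi'$ commute. The image is not exceptional, and (b) holds.

Finally, let $\cO$ have rank at most one. Then $\cO'=\cO$, in which case
$V'_4=V_4$, or $\cO'=K$, in which case $z_1(1)$ is a unit for $\phi'$. Either way
(a) holds.

\subsection{A counterexample}

Let $\tau,\alpha,\beta$ be indeterminates, and put
\begin{gather*}
B=\mathbb{F}_4(\tau),\qquad K=\mathbb{F}_2(\tau,\alpha,\beta),\qquad
F=\mathbb{F}_2(\tau,\alpha,\beta^2),\\
E=B(\alpha,\beta),\qquad D=E^2F=B(\alpha,\beta^2).
\end{gather*}
Let $N$ be the norm of $E/K$. Consider the forms
\begin{align*}
q(u,v,s)&=\beta^{-1}N(u)+\alpha\beta^{-1}N(v)+s &&\text{on } L=E\oplus E\oplus F,\\
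\hat q(x,y,t)&=\alpha N(x)+\alpha\beta^2N(y)+t^2 &&\text{on } \hat L=D\oplus D\oplus K.
\end{align*}
Let $\nu$ be the valuation of $E$ that is trivial on $B$ and has
$\nu(\alpha)=(1,0)$ and $\nu(\beta)=(0,1)$ in the lexicographically ordered group
$\mathbb{Z}^2$. Then $\nu(N(u))=2\nu(u)$.

The three summands of $q$ take their values in the sets (even, odd), (odd, odd) and
(any, even). Those of $\hat q$ take theirs in (odd, $0\bmod4$), (odd, $2\bmod4$)
and (even, even). So the valuation of each form is the minimum of the valuations of
its summands. In particular both forms are anisotropic, and they define a
quadrangle $\Gamma$ of type $\QF$ (see \cite[Ch.~14 and 16.7]{TW} or
\cite[\S5]{DSW}). It also follows that $\nu$, with $k_1=\nu(\alpha)$ and
$k_4=\nu(\beta^{-1})$, gives compatible data. Let $\phi'$ belong to them.

We have $k_2=\nu(\alpha\beta^{-1})$ and $k_3=\nu(\alpha\beta^{-2})$. So the root
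groups of the image of $\phi'$ are represented by the elements
\[
x_1(x,0,0),\quad x_2(0,v,0),\quad x_3(0,\beta^{-2}y,0),\quad x_4(u,0,0)
\qquad(x,v,y,u\in B).
\]
By \cite[16.7]{TW}, the only non-trivial commutator relation among these is
\[
[x_1(x,0,0),x_4(u,0,0)]=x_2(0,xu,0)\,x_3(0,\beta^{-2}xu^2,0).
\]
Thus the image is $\QQ(B,B,u\mapsto u^2)$. It is defined over $B$, which is a
quadratic extension of the residue field of $K$.

Let $\zeta\in\mathbb{F}_4\setminus\mathbb{F}_2$. The $(\tau+\zeta)$-adic valuation
of $B$, with both constants zero, gives compatible data for this quadrangle, since
its bilinear form vanishes. Let $\phi''$ belong to them and put
$\phi=\phi''\circ\phi'$. For $\phi$, the element $x_4(\tau+\zeta,0,0)$ is positive
and $x_4(\tau+\zeta^2,0,0)$ is a unit. But both have norm
$\beta^{-1}(\tau^2+\tau+1)$. So $\phi$ belongs to no epimorphism data for this
labeling.

Another labeling does not help. Two elements $u,u'\in U_4^*$ have the same norm
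exactly when $\mu(u)\mu(u')^{-1}$ centralizes $Z_1=C_{U_1}(U_3)$. The dual
statement holds for $U_1$. So equality of norms does not depend on the labeling.

Nor does another apartment or chamber. The group $G$ of
Section~\ref{section:construct} descends and is transitive on chambers. A minimal
gallery from $C$ to a $\phi$-opposite chamber can be moved into $\Sigma$, one
chamber at a time, by root elations that fix $C$ and descend
(Lemma~\ref{lemma:descend}). So $G$ is transitive on the pairs consisting of a
non-collapsing apartment and one of its chambers. This completes the proof of the
fourth Main Result.

\begin{rem}\rm
The step of~\cite{Str} that fails is in \S7.2. It uses that the valuations of
$d^m+d^{-m}$ are unbounded below as $m$ grows, for an element $d$ of positive
valuation. That need not hold when the value group is not archimedean. Note that an
epimorphism which is not a composite of two proper epimorphisms always
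satisfies~(a).
\end{rem}

\begin{thebibliography}{99}
\bibitem{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and
Applications}, Graduate Texts in Math.\ 248, Springer, 2008.
\bibitem{And} J.~Andr\'e, \"Uber Homomorphismen projektiver Ebenen, \emph{Abh.\
Math.\ Sem.\ Univ.\ Hamburg} 34 (1969).
\bibitem{BT} F.~Bruhat and J.~Tits, Groupes r\'eductifs sur un corps local,~I,
\emph{Publ.\ Math.\ IH\'ES} 41 (1972), 5--251.
\bibitem{DSW} T.~De Medts, Y.~Segev and R.~M.~Weiss, Tits endomorphisms and
buildings of type $F_4$, \emph{Ann.\ Inst.\ Fourier} 67 (2017), 2349--2421.
\bibitem{Deo} V.~V.~Deodhar, On the root system of a Coxeter group, \emph{Comm.\
Algebra} 10 (1982), 611--630.
\bibitem{FF} J.~R.~Faulkner and J.~C.~Ferrar, Homomorphisms of Moufang planes and
alternative places, \emph{Geom.\ Dedicata} 14 (1983).
\bibitem{GPR} S.~Garibaldi, H.~P.~Petersson and M.~L.~Racine, \emph{Albert Algebras
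over Commutative Rings}, Cambridge University Press, 2024.
\bibitem{HIL} A.~H\'ebert, D.~Izquierdo and B.~Loisel, $\Lambda$-buildings
associated to quasi-split groups over $\Lambda$-valued fields, arXiv:2001.01542.
\bibitem{HKW} P.~Hitzelberger, L.~Kramer and R.~M.~Weiss, Non-discrete Euclidean
buildings for the Ree and Suzuki groups, \emph{Amer.\ J.\ Math.} 132 (2010);
arXiv:0810.2725.
\bibitem{SS} P.~Schwer and K.~Struyve, Epimorphisms of pseudo-quadratic polar
spaces, arXiv:1210.8356.
\bibitem{Str} K.~Struyve, On epimorphisms of spherical Moufang buildings,
arXiv:1107.4266.
\bibitem{Tits} J.~Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs},
Lecture Notes in Math.\ 386, Springer, 1974.
\bibitem{TW} J.~Tits and R.~M.~Weiss, \emph{Moufang Polygons}, Springer, 2002.
\bibitem{W03} R.~M.~Weiss, \emph{The Structure of Spherical Buildings}, Princeton
University Press, 2003.
\bibitem{W09} R.~M.~Weiss, \emph{The Structure of Affine Buildings}, Ann.\ of
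Math.\ Studies 168, Princeton University Press, 2009.
\end{thebibliography}

\end{document}
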